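# Minimal valuations are automatically closed: a short proof of canonicity and correspondence for non-distributive logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradie and Palmigiano proved that their algorithm ALBA computes a first-order correspondent for every inductive inequality of normal lattice expansions, and that every inequality on which it succeeds is canonical. We give a short, self-contained proof. The new step is an order-theoretic elimination lemma about the solution set of a whole system of inequalities. It makes the usual topological analysis of residuals, and of the terms produced by the algorithm, unnecessary.

## 1. Introduction

Fix any signature of normal lattice expansions (LEs). All definitions are recalled in Section 2.

**Theorem** (Conradie–Palmigiano [3, Theorems 8.8, 6.1 and 7.1]). *Let $s\le t$ be an inequality of the base language.*

**(a) Success.** *If $s\le t$ is inductive, then ALBA has a successful pivotal run on it.*

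**(b) Correspondence.** *The output of a successful run is equivalent to $s\le t$ on every complete LE, in particular on every perfect LE. It expresses a first-order condition on the associated frame.*

**(c) Canonicity.** *If some run on $s\le t$ succeeds, then for every LE $A$, $A\models s\le t$ implies $A^\delta\models s\le t$.*

*Hence every inductive inequality is elementary and canonical.*

### Previous proofs

The theorem extends those of Sahlqvist [12] and Goranko–Vakarelov [10]. Its difficult part is (c). ALBA eliminates a variable by substituting its least possible value. This value lies in $A^\delta$, and one must replace it by an element of $A$.

The simplest proof I know in this generality is that of [3], also given in [4]. It follows the method of Sambin–Vaccaro [13], as developed in [1, 2], and has four steps.

1. Determine how the connectives and their residuals act on closed and open elements, and on directed meets and joins.
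2. Extend these facts to the "syntactically closed" and "syntactically open" terms of the expanded language.
3. Deduce topological Ackermann lemmas for such terms.
4. Show that pivotal runs maintain the required syntactic shape.

This takes ten lemmas [3, Lemmas 7.3–7.5 and 10.1–10.7]. Later adaptations such as [6, 15] keep the scheme.

The other methods cover less. Those of Ghilardi–Meloni [9] and Suzuki [14] treat Sahlqvist-type classes. The Jónsson-style proof in [11] treats distributive modal logic and needs a theory of extensions of maps $A\to B^\delta$. The canonicity result obtained by translation in [5] assumes a bi-Heyting base.

### What is new

We use one semantic invariant in place of these four steps. Give the positive and negative occurrences of each variable independent values. The invariant is:

> Every open solution of the current premises lies above a solution with values in $A$.

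Residuation and splitting preserve it because they do not change the solution set. At an elimination step, the invariant itself forces the least value of the variable to be closed, whatever term defines that value. The invariant then supplies a witness in $A$ and passes to the next system. This is Lemma 2.

Thus the ten lemmas are replaced by two short ones, and we prove no topological property of any residual. The only induction on terms in the proof of (c), Lemma 1, concerns the base language. The argument does not need the restriction to pivotal runs made in [3]. It uses no choice principle, so it also gives the constructive canonicity of [3, Section 9].

Several ingredients are known. Lemma 1 is the intersection lemma of Esakia [7] and Sambin–Vaccaro [13]. Separate evaluation of the two polarities comes from [9, 14]. The density test for closedness is applied to individual residuals in [3, Lemma 10.3]. The proofs of (a) and (b) are the usual ones, written in a notation that merges the dual cases. Beyond the existence of canonical extensions of lattices, everything used is proved below.

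## 2. Definitions

### Signed terms

For a lattice $L$, let $L^+=L$ and let $L^-$ be its order dual. For a sign $\tau$, the symbols $\le^\tau,\vee^\tau,\wedge^\tau,\top^\tau$ refer to $L^\tau$.

A signature consists of disjoint sets $\mathcal F,\mathcal G$ of connectives. Each $n$-ary connective has an order type $(e_1,\dots,e_n)\in\{+,-\}^n$. *Base terms* are built from variables, $\top,\bot,\wedge,\vee$ and these connectives.

A sign on the root of a term propagates downwards. The children of $\wedge$ and $\vee$ inherit its sign, and the $i$th child of a connective of sign $\tau$ has sign $\tau e_i$. An inequality $s\le t$ given as input is signed $+s,-t$. There are four kinds of non-leaf nodes, where $f\in\mathcal F$ and $g\in\mathcal G$:

| join | diamond $\Diamond$ | meet | box $\Box$ |
|---|---|---|---|
| $+\vee,\ -\wedge$ | $+f,\ -g$ | $+\wedge,\ -\vee$ | $+g,\ -f$ |

We read a node of sign $\tau$, with children of signs $\tau_1,\dots,\tau_n$, as a map
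$$L^{\tau_1}\times\dots\times L^{\tau_n}\to L^\tau .$$

An *LE* is a bounded lattice with operations for the connectives such that, in this reading, diamonds preserve finite joins and boxes preserve finite meets in each coordinate. Empty joins and meets are included. In particular, every node is monotone.

An LE is *complete* if its lattice is complete and arbitrary joins and meets are preserved in the same way. It is *perfect* if, in addition, its completely join-irreducible elements are join-dense and its completely meet-irreducible elements are meet-dense.

Given a sign $\varepsilon(p)$ for each variable $p$, call a leaf $p$ *critical* if its sign is $\varepsilon(p)$. An inequality is *inductive* if there are such an $\varepsilon$ and a strict partial order $\prec$ on its variables for which the path from the root to each critical leaf $p$ satisfies:

- **(I1)** It consists of joins and diamonds, followed by meets and boxes. Either part may be empty.
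- **(I2)** At each box on the path, the arguments off the path contain no critical leaf, and contain only variables $q\prec p$.

This is [3, Definition 3.4]. There, joins and diamonds are called Skeleton nodes, and meets and boxes are called PIA nodes.

### Canonical extensions

The canonical extension of a bounded lattice $A$ is a complete lattice $A^\delta$ containing $A$ as a bounded sublattice. Meets of subsets of $A$ are called *closed*, and joins of subsets of $A$ are called *open*. The extension is characterized by two properties [8].

- **Density.** Every element is a join of closed elements and a meet of open elements.
- **Compactness.** If $X,Y\subseteq A$ and $\bigwedge X\le\bigvee Y$, then the same holds for some finite subsets of $X$ and $Y$.

So a closed element below the join of a directed subset of $A$ is below a member of that subset. Passing to the order dual interchanges closed and open elements. In a finite product, these notions are coordinatewise.

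**The letters $a,b$ always denote elements of $A$, or tuples of them.**

If $A$ is an LE, its operations extend to $A^\delta$ as follows, where $k$ ranges over closed tuples and $o$ over open tuples:
$$\Diamond(k)=\bigwedge_{a\ge k}\Diamond(a),\qquad \Diamond(x)=\bigvee_{k\le x}\Diamond(k),$$
$$\Box(o)=\bigvee_{a\le o}\Box(a),\qquad \Box(x)=\bigwedge_{o\ge x}\Box(o).$$
These are the usual extensions $f^\sigma$ and $g^\pi$. They make $A^\delta$ a complete LE with subalgebra $A$. This standard fact [8, Lemma 4.6] is reproved in the Appendix.

### The expanded language

Let $C$ be a complete LE. A box preserves all meets in its $i$th coordinate, so it has a *residual* $\Box_i$ there:
$$u\le^\tau\Box(w_1,\dots,w_n)\iff \Box_i(w_1,\dots,w_{i-1},u,w_{i+1},\dots,w_n)\le^{\tau_i}w_i. \tag{1}$$
As a map into $C^{\tau_i}$, the residual is monotone in $u\in C^\tau$ and antitone in each $w_j\in C^{\tau_j}$. This determines its order type.

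The expanded language adds symbols for the residuals, and *nominals* of sorts $+$ and $-$. These are the nominals and co-nominals of [3]. Nominals of sort $\tau$ range over a fixed join-dense subset $J^\tau$ of $C^\tau$. Any such subsets will do, and in a perfect LE one takes the irreducibles. We do not count nominals as variables. An expression without variables is *pure*.

### ALBA

*Preprocessing* has two steps. First, each variable that occurs with only one sign $\tau$ is replaced by $\top^\tau$. Second, whenever a join has only diamonds above it, the inequality is replaced by the two inequalities obtained by keeping one argument of that join. In other words, the diamonds are distributed over the join and the result is split. We call the final inequalities *pieces*.

A *system* consists of a finite set $S$ of inequalities, the *premises*, and one further inequality, the *goal*. It asserts that the premises imply the goal. A goal $s\le t$ is signed $+s,-t$. In a premise $u\le^\tau w$, the term $w$ has sign $\tau$ and $u$ has sign $-\tau$.

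Each piece starts as the goal of a system without premises. There are four rules.

- **Approximation.** Let $\gamma$ be a base term or a nominal, occurring in the goal with sign $\tau$ and with only diamonds above it. Replace this occurrence by a fresh nominal $z$ of sort $\tau$, and add the premise $z\le^\tau\gamma$.
- **Splitting.** Replace a premise $u\le^\tau w_1\wedge^\tau w_2$ by $u\le^\tau w_1$ and $u\le^\tau w_2$.
- **Residuation.** Replace a premise of the form on the left of (1) by the one on the right.
- **Ackermann.** Suppose $S=\{\alpha_1\le^\tau p,\dots,\alpha_r\le^\tau p\}\cup R$ with $r\ge0$. Suppose that $p$ occurs neither in the $\alpha_i$ nor in the goal, and occurs in $R$ only with sign $-\tau$. Replace $S$ by $S'=R[\bigvee^\tau_i\alpha_i/p]$.

A run is *pivotal* if no approximated term $\gamma$ has a diamond at its root. It *succeeds* if it makes all the systems pure. Its output is then their conjunction.

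Note that **no rule changes the sign of a variable occurrence**. In (1), the term $u$ has sign $-\tau$ and $w_j$ has sign $\tau_j$ on both sides. In the Ackermann rule, the $\alpha_i$ have sign $-\tau$ and are substituted at leaves of sign $-\tau$.

## 3. Correspondence: proof of (b)

Suppose a position of sign $\tau$ in $s\le t$ has only diamonds above it. The side containing it is then a join-preserving function of the value at that position, into $L^+$ for $s$ and into $L^-$ for $t$. Therefore:

> $(\dagger)$ The inequality holds with $\bigvee^\tau X$ at that position if and only if it holds with each $x\in X$ there.

This is true for finite $X$ in every LE, and for all $X$ in a complete LE. Preprocessing consequently preserves and reflects validity in every LE: its first step by monotonicity, and its second by $(\dagger)$.

Let $C$ be a complete LE and let $B\subseteq C$. Call a system *$B$-valid* if it holds whenever the variables take values in $B$ and the nominals take values in $J^\pm$. For every $B$, the first three rules preserve and reflect $B$-validity. For approximation, apply $(\dagger)$ to $X=\{z\in J^\tau:z\le^\tau\gamma\}$. Splitting and residuation replace premises by equivalent ones.

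For the Ackermann rule, fix values of everything except $p$. Then
$$S'\text{ holds}\iff S\text{ holds for some value of }p\text{ in }C. \tag{2}$$
Indeed, $\bigvee^\tau_i\alpha_i$ is the least value in $C^\tau$ that satisfies the bounds on $p$, and $R$ stays true when $p$ decreases in $C^\tau$. Since $p$ is absent from the goal, this rule preserves and reflects $C$-validity. So the input and the output are equivalent on $C$.

**The first-order translation.** The *frame* of $C$ has sorts $J^+$ and $J^-$, and the relation $\le$ between them. For each connective, signed as $+g$ or $-f$, it also has the relation
$$z\le^\tau\Box(z_1,\dots,z_n)\qquad(z\in J^\tau,\ z_i\in J^{-\tau_i},\ n\ge0).$$
For perfect $C$ this is the RS-frame of [3, Section 2.1].

For pure $w$ and $z\in J^\tau$, we express $z\le^\tau w$ in first-order terms by recursion on $w$. It suffices to treat one sign for each $w$, because
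$$z\le^\tau w\iff\forall z'\in J^{-\tau}\,(z'\le^{-\tau}w\Rightarrow z\le^\tau z').$$
Nominals give atomic formulas, $\top^\tau$ gives truth, and meets give conjunctions. Since boxes preserve meets, $z\le^\tau\Box(w_1,\dots,w_n)$ says that $z\le^\tau\Box(z_1,\dots,z_n)$ whenever $z_i\le^{-\tau_i}w_i$ for all $i$. An inequality $u\le^\tau w$ says that $z\le^\tau u$ implies $z\le^\tau w$ for all $z\in J^\tau$. Residuals reduce to these last two cases by (1). Thus the validity of a pure system is a first-order condition on the frame. ∎

## 4. Canonicity: proof of (c)

Let $C=A^\delta$, and let $J^\tau$ be the set of closed elements of $C^\tau$. The task is to show that the witness in (2) can be taken in $A$ when the other variables have values in $A$.

Let $E$ be a finite product of copies of $C^+$ and $C^-$. Call an up-set $U\subseteq E$ **finitary** if every open $v\in U$ lies above some $a\in U$. Recall that $a$ denotes a tuple from $A$. The intersection of two finitary up-sets is finitary: take the join of the two witnesses.

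A *split assignment* gives each variable $p$ a value $p^+\in C^+$ for its positive occurrences and a value $p^-\in C^-$ for its negative occurrences. The split assignments to $n$ variables form the lattice $E=(C^+\times C^-)^n$.

Once the nominals are given values, a term of sign $\tau$ defines a monotone map $E\to C^\tau$. So the split assignments that satisfy a set $S$ of premises form an up-set, which we denote by $[S]$.

**Lemma 1.** *If $w$ is a base term of sign $\tau$ and $v\in E$ is open, then $w(v)=\bigvee_{a\le v}w(a)$ in $C^\tau$. Hence $[\,z\le^\tau w\,]$ is finitary for every $z\in J^\tau$.*

*Proof.* The elements $w(a)$ with $a\le v$ form a directed subset of $A^\tau$. So the second claim follows from the first by compactness.

Every non-leaf node $h$ satisfies
$$h(o)=\bigvee_{b\le o}h(b)\qquad\text{for open tuples }o. \tag{3}$$
For joins and diamonds, this follows from the preservation of joins. For boxes, it is the definition. For meets, compactness puts each closed $k\le o_1\wedge o_2$ below some $b_1\wedge b_2$ with $b_i\le o_i$, and density gives (3).

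Now use induction on $w$. Leaves are immediate. Let $w=h(w_1,\dots,w_r)$. By induction, each $o_i=w_i(v)$ is the directed join of the $w_i(a)$ with $a\le v$, and so is open. If $b\le(o_1,\dots,o_r)$, compactness and directedness give a single $a\le v$ with $b_i\le w_i(a)$ for all $i$. Then $h(b)\le w(a)$. By (3), $w(v)\le\bigvee_{a\le v}w(a)$. The reverse inequality is monotonicity. ∎

In the next lemma, $D$ is $C^+$ or $C^-$, and all statements about $x$ and $y$ refer to the order of $D$. Thus a triple $(x,y,v)\in D\times D^-\times E$ goes up when $x$ and $v$ increase and $y$ decreases. It is open when $x$ and $v$ are open and $y$ is closed.

**Lemma 2 (elimination).** *Let $\alpha:E\to D$ be any function, and let $R$ be an up-set of $D^-\times E$. Suppose that*
$$U=\{(x,y,v):\alpha(v)\le x\text{ and }R(y,v)\}$$
*is a finitary up-set of $D\times D^-\times E$. Put $U'=\{v:R(\alpha(v),v)\}$. Then:*

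1. *For each open $v\in U'$ there is $b\in A$ with $U(b,b,v)$.*
2. *$U'$ is a finitary up-set.*

*Proof.* (1) Let $v\in U'$ be open, and put $m=\alpha(v)$. Since $U$ is a finitary up-set:

> $(*)$ If $U(x,y,v)$ with $x$ open and $y$ closed, then $U(a,b,v)$ for some $a\le x$ and $b\ge y$.

We have $R(m,v)$, and hence $R(\bot,v)$. So $U(o,\bot,v)$ holds for every open $o\ge m$. By $(*)$, there is an $a$ with $m\le a\le o$. By density, $m$ is therefore the meet of the elements of $A$ above it. That is, **$m$ is closed**.

We may now apply $(*)$ to $U(\top,m,v)$. This gives $b\ge m$ with $R(b,v)$, which means $U(b,b,v)$.

(2) Since $R$ is preserved when $y$ decreases, $U'=\{v:\exists x\;U(x,x,v)\}$. This is an up-set. Given an open $v\in U'$, take $b$ from part (1). The triple $(b,b,v)$ is an open member of $U$, so it lies above some $(b',b'',a)\in U$. Then $U(b,b,a)$ holds. Hence $a\in U'$ and $a\le v$. ∎

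**Proof of (c).** Fix any values of the nominals. We claim that $[S]$ is finitary at every stage of a run, as a set of split assignments to the variables not yet eliminated.

- Initially there are no premises, and $[S]=E$ is finitary.
- Approximation intersects $[S]$ with $[\,z\le^\tau\gamma\,]$. If $\gamma$ is a base term, this set is finitary by Lemma 1. If $\gamma$ is a nominal, the new condition does not depend on the assignment.
- Splitting and residuation are equivalences that preserve signs, so they leave $[S]$ unchanged.
- For an Ackermann step, use Lemma 2 with $D=C^\tau$, $x=p^\tau$, $y=p^{-\tau}$ and $\alpha(v)=\bigvee^\tau_i\alpha_i(v)$. The side conditions of the rule say that $[S]$ has the form $U$. The substitution preserves signs, so $[S']=U'$, which is finitary.

This proves the claim.

An ordinary assignment with values in $A$ is an open split assignment with $q^+=q^-$ for all $q$. For such an assignment to the variables other than $p$, Lemma 2(1) shows that the witness in (2) can be taken in $A$. So each Ackermann step in the run preserves and reflects $A$-validity. By Section 3, so does every other step.

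Let $\Phi$ be the output of a successful run. Since $\Phi$ has no variables,
$$A\models s\le t\iff\Phi\text{ is }A\text{-valid}\iff\Phi\text{ is }C\text{-valid}\iff C\models s\le t.\qquad∎$$

**Remark.** Lemma 2 assumes nothing about how $\alpha$ and $R$ are written. So (c) remains true, with the same proof, if ALBA is extended by any rules that rewrite the premises without changing $[S]$.

## 5. Success: proof of (a)

Let the input be inductive with respect to $\varepsilon$ and $\prec$. Preprocessing only replaces variables by constants and joins by their arguments. So each piece is inductive for the same $\varepsilon$ and $\prec$. Fix a piece.

**Step 1: approximate.** Apply approximation at every non-diamond node, possibly a leaf, that has only diamonds above it. These applications are pivotal. The subterms concerned are disjoint and contain all the leaves, so the goal becomes pure.

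By preprocessing, none of these nodes is a join. By (I1), each premise therefore has the form $u\le^\tau w$, with $w$ a subterm of the piece, such that:

- (i) the paths from the root of $w$ to its critical leaves pass only through meets and boxes;
- (ii) $u$ has no critical leaf, and $q\prec p$ whenever $q$ occurs in $u$ and $p$ has a critical leaf in $w$.

At this stage (ii) holds because $u$ is a nominal.

**Step 2: isolate all critical leaves.** Suppose that some $w$ contains a critical leaf but is not itself a leaf. If its root is a meet, apply splitting. If its root is a box, then by (I2) exactly one argument contains critical leaves. Apply residuation in that coordinate.

Both operations preserve (i) and (ii), the latter by (I2). Both reduce the total size of the terms $w$, so the process stops. Each premise now either has no critical leaf, or is a *bound* $u\le^{\varepsilon(p)}p$ in which $u$ has no critical leaf and contains only variables $q\prec p$.

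**Step 3: eliminate.** Let $p$ be $\prec$-minimal among the remaining variables. In each bound on $p$, the term $u$ is pure. All other occurrences of $p$ have sign $-\varepsilon(p)$. So the Ackermann rule applies. It removes the bounds on $p$ and substitutes a pure term at non-critical leaves, which preserves the form reached in Step 2. Repeating this eliminates every variable. ∎

The construction is effective, since there are only finitely many candidates for $\varepsilon$ and $\prec$. This completes the proof of the theorem.

## Appendix: $A^\delta$ is a complete LE

The definitions show directly that the extended operations are monotone and agree with the original ones on $A$. By duality and symmetry, it suffices to show that a diamond preserves all joins in its first coordinate. Collect the other coordinates into a tuple $y$.

Let $o$ be open, with $\Diamond(x,y)\le o$ for all $x\in X$. By density, it suffices to show $\Diamond(\bigvee X,y)\le o$. Fix a closed tuple $l\le y$ and put
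$$I=\{a:\Diamond(a,b)\le o\text{ for some }b\ge l\}.$$
This is an ideal, since $\Diamond(\bot,b)=\bot$ and $\Diamond(a\vee a',b\wedge b')\le\Diamond(a,b)\vee\Diamond(a',b')$. For closed $k$, two applications of compactness give
$$\Diamond(k,l)\le o\iff k\le a\text{ for some }a\in I\iff k\le\bigvee I.$$
The left side holds whenever $k$ is below a member of $X$. So $\bigvee X\le\bigvee I$ by density. Hence $\Diamond(k,l)\le o$ for every closed $k\le\bigvee X$. Taking the join over $k$ and $l$ gives $\Diamond(\bigvee X,y)\le o$. ∎
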